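# Merging Subposteriors from Samples Alone: Sharp Sample Complexity in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divide-and-conquer Bayesian computation ends with a merging step, in which the product of $K$ densities on $\mathbb R^p$ must be recovered from $S$ draws of each. Existing finite-sample guarantees for methods that use only the draws either assume Gaussian components or deteriorate exponentially in $K$ or $p$. We determine the minimax error of merging, up to constants, for regular subposteriors with $n$ observations each and $\log^2 n\le p\le n$. The same rate holds in total variation and for the posterior mean. In the polynomial regime, $\Theta(p^{r+1}/\varepsilon^2)$ draws per machine are necessary and sufficient for accuracy $\varepsilon$, where $r$ is the least positive integer with $Kp^{r+1}\ll n^r$. Polynomially many draws therefore suffice for smooth models whenever $n\ge p^{1+\Omega(1)}$ and $K$ is polynomial in $n$. If $n=p^{1+o(1)}$, no polynomial number suffices, even for two machines. The optimal rate is attained in polynomial time by a debiased form of score matching. It uses one round of communication and no density evaluations, and it returns a log-concave density from which the full posterior can be sampled. The main tool is a dimension-free bound for polynomial least squares under a high-dimensional posterior.

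## 1. Introduction

Suppose that a dataset is divided among $K$ machines, each holding $n$ observations, and that the parameter $\theta\in\mathbb R^p$ has prior $\rho_0$. Machine $k$ holds data $\mathcal D_k$ and samples from the subposterior

$$
\pi_k(\theta)\propto\rho_0(\theta)^{1/K}\,\pi(\mathcal D_k\mid\theta).
$$

Multiplying these densities gives the full posterior. It remains to carry out this multiplication when each factor is known only through its draws.

**Definition 1 (Merging problem).** Given independent draws $\theta_k^{(s)}\sim\pi_k$, for $s\le S$ and $k\le K$, estimate the distribution $\pi_*\propto\prod_{k=1}^K\pi_k$. The densities and their derivatives cannot be evaluated.

Carlotti, Liu and Yao (2026) introduced Product Monte Carlo (PMC) for expectations under $\pi_*$ in this setting. With the full discrepancy, their bound on the mean squared error has order $S^{-4/((K-1)p+4)}$. They identify poor overlap as a limitation and leave sampling from $\pi_*$ to future work. A decade earlier, Bardenet, Doucet and Holmes (2017) named disjoint supports and poor scaling in $K$ among the main obstacles to divide-and-conquer inference.

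We ask whether an exponential cost is intrinsic, and if not, how many draws are needed. For regular subposteriors we show that the minimax error is of order

$$
\min\left\{1,\ \min_{r\ge1}\left[\sqrt{\frac{p^{r+1}}{S}}+\sqrt{Kp}\,\Big(\frac pn\Big)^{r/2}\right]\right\}.\tag{1}
$$

Here $r$ ranges over the degrees allowed by the smoothness of the model. Theorem 3 gives the precise statement, which also covers more widely separated components.

*Heuristic of the method.* Write $U_k=-\log\pi_k$. The gradient of $-\log\pi_*$ is $\sum_k\nabla U_k$, and integration by parts gives

$$
\mathbb E_{\pi_k}[g\,\nabla U_k]=\mathbb E_{\pi_k}[\nabla g].\tag{2}
$$

The right side can be estimated from draws. Letting $g$ range over polynomials of degree at most $r$ determines the least-squares polynomial approximation of $\nabla U_k$. We estimate these approximations, add them, and integrate.

Two difficulties arise. First, least squares controls the error under $\pi_k$, whereas $\pi_*$ may live where $\pi_k$ has exponentially small mass. The Cauchy–Schwarz bound for this extrapolation inflates the error by $p^{r/2}$. We prove that the approximation error is inflated only by a constant. Second, the bias of an empirical regression accumulates over machines. We remove it with a sequence of corrections computed from fresh draws.

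The resulting procedure has the following properties.

- *Evaluation-free:* it uses only the draws, and each machine sends one polynomial.
- *Scalable:* its Monte Carlo error does not grow with $K$, and its cost is polynomial in $p$.
- *Tolerant of poor overlap:* the components may be almost mutually singular.
- *Generative:* it returns a log-concave density close to $\pi_*$ in total variation, so it estimates all bounded expectations simultaneously.
- *Optimal:* no procedure improves on (1) by more than a constant, whatever its running time.

### 1.1. Related methods

*Parametric approximation.* Consensus Monte Carlo (Scott et al., 2016) and products of fitted Gaussians (Neiswanger et al., 2014) are exact for Gaussian components. Our degree $r=1$ is a debiased version of the latter rule and is accurate when $Kp^2\ll n$. Similar restrictions on $K$ appear for one-shot averaging of point estimates (Zhang et al., 2013). Higher degrees remove this restriction.

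*Nonparametric merging.* Kernel estimates (Neiswanger et al., 2014), partition trees (Wang et al., 2015) and PMC are consistent under weaker assumptions than ours. Their rates suffer from the curse of dimensionality, and the kernel bound is also exponential in $K$ (Bardenet et al., 2017). To our knowledge, no earlier finite-sample guarantee for merging general non-Gaussian components from draws alone is polynomial in both $K$ and $p$. We also know of no earlier lower bound with this joint dependence.

*Methods that evaluate the components.* Fusion methods (Dai et al., 2019; Chan et al., 2023; Pagani et al., 2026) use derivatives of the subposteriors. Nemeth and Sherlock (2018) and Trojan et al. (2024) add fitted log-densities, trained with density or score evaluations. Huggins et al. (2017) add polynomial approximations of log-likelihoods computed from the data. Katsevich and Katsevich (2026) obtain Laplace expansions for $p\ll n$ from derivatives at the mode, under local regularity conditions similar to ours.

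*Origins of the tools.* Regression through (2) is due to Cox (1985) and Hyvärinen (2005). Pabbaraju et al. (2023) analyze it for polynomial exponential families, and Daskalakis et al. (2021) extrapolate smooth log-densities by polynomial maximum likelihood. Expanding an inverse matrix with independent samples is familiar from higher-order influence functions (Robins et al., 2008) and stochastic optimization (Agarwal et al., 2017). Our coupling lemma differentiates a Langevin flow, in the spirit of Mackey and Gorham (2016).

Section 2 defines the model and the estimator. Section 3 states the minimax results, Section 4 works out examples, and Section 5 discusses limitations. All proofs are in the supplementary materials.

## 2. Proposed method

*Setting and notation.* We write $|\cdot|$ for the Euclidean norm and $\|\nabla^jf\|=\sup_{|u|=1}|\partial_u^jf|$ for the operator norm of a derivative. A parameter $q$ measures the separation of the components. Throughout,

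$$
K\ge2,\qquad p\ge2,\qquad \max\{p,\log n\}\le q\le n,\qquad \eta=\sqrt{q/n}.
$$

### 2.1. Regular components

**Definition 2 (Regular system).** Let $M\ge1$ and $\beta\in\{3,4,\dots,\infty\}$. The class $\mathcal F_\beta(M)$ consists of the systems $\pi_k\propto e^{-nF_k}$, $k\le K$, for which some unknown point $\theta^\circ$ satisfies the following for every $k$.

1. On the ball $|\theta-\theta^\circ|\le1/M$, the function $F_k$ is $C^\beta$ and $\|\nabla^jF_k\|\le M$ for all integers $2\le j\le\beta$.
2. $|\nabla F_k(\theta^\circ)|\le M\eta$ and $\nabla^2F_k(\theta^\circ)\succeq I/M$.
3. $F_k(\theta)-F_k(\theta^\circ)\ge\eta|\theta-\theta^\circ|/M-M\eta^2$ for all $\theta\in\mathbb R^p$.

In a statistical model, $F_k$ is the average negative log-likelihood plus a prior term, and $\theta^\circ$ is the true parameter. Random splitting leads to $q\asymp p+\log(nK)$. Condition 3 controls the tails. For convex $F_k$ and small $\eta$, it follows from the other conditions after enlarging $M$ (Section A.6).

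The class imposes no parametric form or global convexity. It also allows exponentially small overlap, as the components $\mathcal N(\pm\eta e_1,I/n)$ show.

### 2.2. Debiased score regression

Fix a degree $r\ge1$. Let $\Phi$ be the column vector of the $D=\binom{p+r}{r}$ monomials of degree at most $r$. By (2), the least-squares approximation of $\nabla U_k$ is

$$
\mathbb E_{\pi_k}[\nabla\Phi]\ \big(\mathbb E_{\pi_k}[\Phi\Phi^\top]\big)^{-1}\,\Phi(\theta),
$$

where $\nabla\Phi$ is a $p\times D$ matrix.

Each machine keeps at most $n^{r+2}$ draws and splits them into batches $0,\dots,J$ of sizes $m_j$, where

$$
J=\lceil r\log_2n\rceil,\qquad m_j=\lfloor S/(2J+2)\rfloor+\lfloor2^{-j-2}S\rfloor .
$$

Let $P_j$ denote the average over batch $j$, and put $G_j=P_j(\Phi\Phi^\top)$. The machine computes

$$
\hat s_k(\theta)=\sum_{j=1}^JP_j(\nabla\Phi)\,G_0^{-1}\,(I-G_{j-1}G_0^{-1})\cdots(I-G_1G_0^{-1})\,\Phi(\theta).\tag{3}
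$$

The product is empty for $j=1$. This is a Neumann series for the inverse Gram matrix, with independent factors. It does not depend on the choice of polynomial basis.

### 2.3. Merging

The constant $L=L(r,M)$ below is fixed in Section A.1.

**Algorithm 1 (Polynomial score merging).**

1. Each machine sends the coefficients of $\hat s_k$.
2. Let $\hat\theta$ be the first draw in batch 0 of machine 1.
3. Form the polynomial
$$
\hat U(\theta)=\sum_{k=1}^K\int_0^1\big\langle\hat s_k(\hat\theta+u(\theta-\hat\theta)),\ \theta-\hat\theta\big\rangle\,du .
$$
4. Return $\hat\pi(\theta)\propto e^{-\hat U(\theta)}\,\mathbf 1\{|\theta-\hat\theta|\le2L\eta\}$, with mean $\hat\mu$.

For the sample sizes considered below, each machine performs $O(SD^2)$ arithmetic operations and sends $pD$ numbers.

## 3. Minimax theory

Let $\mu_*$ be the mean of $\pi_*$. We consider two losses:

$$
\mathrm{TV}(\hat\pi,\pi_*)\qquad\text{and}\qquad\min\{1,\ \sqrt{nK}\,|\hat\mu-\mu_*|\}.
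$$

The second measures the error in units of the posterior standard deviation. Every result holds for both losses. Let $\mathcal R$ be the minimax expected loss over $\mathcal F_\beta(M)$, and define

$$
a_r=\sqrt{\frac{p\,q^r}{S}},\qquad b_r=\sqrt{Kq}\,\Big(\frac qn\Big)^{r/2}.
$$

**Theorem 1 (Upper bound).** *Let $1\le r\le\beta-2$. There is $C=C(r,M)$ such that, if $S\ge Cq^r\log^2n$, Algorithm 1 has expected loss at most*

$$
C(a_r+b_r),
$$

*uniformly over $\mathcal F_\beta(M)$. If also $a_r+b_r\le1/C$, then with probability at least $1-2n^{-r}$,*

$$
\frac{nK}{4M}\,I\preceq\nabla^2\hat U\preceq2MnK\,I\quad\text{on the support of }\hat\pi .
$$

The last statement makes $\hat\pi$ a well-conditioned log-concave density on a ball. It can therefore be sampled in polynomial time (Lovász and Vempala, 2007). The term $a_r$ is free of $K$ because averaging over machines reduces the noise as fast as the posterior contracts.

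Each increase in degree multiplies the required number of draws by $q$. The next theorem shows that no method avoids this cost.

**Theorem 2 (Lower bounds).** *Let $M\ge5$. There is an absolute constant $c_0>0$ with the following properties.*

1. *For every $\beta\le\infty$ and $r\ge1$, there are $c,C>0$ depending only on $r$ such that, for $n\ge C$,*
$$
\mathcal R\ge c_0\min\{1,\ c\,a_r,\ c\,b_{r-1}\}.
$$
2. *For $\beta<\infty$, there are $c,C>0$ depending only on $\beta$ such that, for $n\ge C$ and $KS\le e^{q/100}$,*
$$
\mathcal R\ge c_0\min\{1,\ c\,b_{\beta-2}\}.
$$

Part 1 also holds for a single coordinate of the mean, with $a_r$ replaced by $a_r/\sqrt p$. Together, the two theorems determine the risk.

**Theorem 3 (Minimax rate).** *Let $\beta<\infty$ and $M\ge5$. Suppose that $\log^2n\le p\le q\le n$, that $KS\le e^{q/100}$, and that $n$ exceeds a constant depending on $\beta$. Then*

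$$
\mathcal R\asymp\min\left\{1,\ \min_{1\le r\le\beta-2}\left[\sqrt{\frac{p\,q^r}{S}}+\sqrt{Kq}\,\Big(\frac qn\Big)^{r/2}\right]\right\},
$$

*with constants depending only on $\beta$ and $M$.*

As $S$ grows, the risk descends a staircase. It decays like $S^{-1/2}$ until it reaches $b_r$. It then stays at that level until there are enough draws to fit the next degree. Once the smoothness is exhausted, further progress requires exponentially many draws.

## 4. Examples

*Polynomial scaling.* Let $S^*(\varepsilon)$ be the least $S$ for which $\mathcal R\le\varepsilon$.

**Corollary 1 (Sample complexity).** *Fix $M\ge5$ and $0<\varepsilon<c_0$, and take $q=p$.*

1. *Let $p\asymp n^\gamma$ and $K\asymp n^\kappa$, with $0<\gamma<1$ and $\kappa\ge0$. Suppose that $(\kappa+\gamma)/(1-\gamma)$ is not an integer, and put*
$$
r=\left\lceil\frac{\kappa+\gamma}{1-\gamma}\right\rceil .
$$
*For large $n$, if $\beta\ge r+2$ then $S^*(\varepsilon)\asymp p^{r+1}/\varepsilon^2$, with constants depending only on $r$ and $M$. If $\beta<r+2$, then $S^*(\varepsilon)>e^{p/100}/K$.*
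2. *If $p=n^{1-o(1)}$, then $S^*(\varepsilon)$ grows faster than every power of $p$, even for $K=2$ and $\beta=\infty$.*

For instance, two machines with $p=n^{0.6}$ need order $p^3$ draws each. With the same dimension and $K=n^{0.9}$, each machine needs order $p^5$.

*Fixed dimension.* Let $p$ be fixed, $K\le n^\kappa$ and $q\asymp\log n$, and take an integer $r$ with $\kappa<r\le\beta-2$. For fixed $\varepsilon$ and large $n$, Theorem 1 shows that

$$
O\big((\varepsilon^{-2}+\log^2n)\log^rn\big)
$$

draws per machine suffice. The number of machines may thus be any fixed power of the batch size, at polylogarithmic cost per machine.

*Logistic regression.* Give each machine $m$ observations $(X_i,Y_i)$ and use a standard Gaussian prior. Then $\pi_k\propto e^{-m\Lambda_k}$, where

$$
\Lambda_k(\vartheta)=\frac1m\sum_i\Big\{\log(1+e^{\langle X_i,\vartheta\rangle})-Y_i\langle X_i,\vartheta\rangle\Big\}+\frac{|\vartheta|^2}{2mK}.
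$$

Suppose that on every machine

$$
|X_i|^2\lesssim q,\qquad \frac1m\sum_iX_iX_i^\top\lesssim I,\qquad \nabla^2\Lambda_k(\vartheta^\circ)\gtrsim I,\qquad |\nabla\Lambda_k(\vartheta^\circ)|\lesssim\sqrt{q/m}.
$$

For standard Gaussian covariates and a true coefficient $\vartheta^\circ$ of bounded norm, these are standard high-probability bounds when $m\gg q\asymp p+\log(mK)$.

The first two bounds give $\|\nabla^j\Lambda_k\|\le C_jq^{(j-2)/2}$ for $j\ge2$. Hence the convex functions $F_k(\theta)=q\Lambda_k(\theta/\sqrt q)$ form a regular system with $n=m/q$, for every finite $\beta$, once $m/q^2$ is large. By Theorem 1, these subposteriors can be merged in polynomial time whenever $m\ge p^{2+\Omega(1)}$ and $K$ is polynomial in $m$.

## 5. Discussion

*Limitations.* The results assume independent draws and smooth components concentrated near a common point. They do not cover posteriors with several important modes. The bounds are minimax over a class, so a particular model may be easier. For logistic regression, our reduction loses a factor $q$ in the batch size. We have not tracked the dependence of the constants on $r$ and $M$, and we report no experiments.

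*Future directions.* The choice of degree balances a Monte Carlo error against an extrapolation error, and it would be useful to make this choice from the draws. Other open problems are to handle Markov chain output, to let $r$ grow for analytic likelihoods, and to exploit sparsity in the higher derivatives.

## References

Agarwal, N., Bullins, B., and Hazan, E. (2017). Second-order stochastic optimization for machine learning in linear time. *JMLR*, 18.

Bardenet, R., Doucet, A., and Holmes, C. (2017). On Markov chain Monte Carlo methods for tall data. *JMLR*, 18.

Bobkov, S. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.*, 10.

Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.*, 8.

Carlotti, P., Liu, S., and Yao, Y. (2026). Product Monte Carlo: expectation under a product of densities. arXiv:2610.12702.

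Chan, R., Pollock, M., Johansen, A., and Roberts, G. (2023). Divide-and-conquer fusion. *JMLR*, 24.

Cox, D. D. (1985). A penalty method for nonparametric estimation of the logarithmic derivative of a density function. *Ann. Inst. Statist. Math.*, 37.

Dai, H., Pollock, M., and Roberts, G. (2019). Monte Carlo fusion. *J. Appl. Probab.*, 56.

Daskalakis, C., Kontonis, V., Tzamos, C., and Zampetakis, M. (2021). A statistical Taylor theorem and extrapolation of truncated densities. *COLT*.

Freedman, D. (1975). On tail probabilities for martingales. *Ann. Probab.*, 3.

Huggins, J., Adams, R., and Broderick, T. (2017). PASS-GLM: polynomial approximate sufficient statistics for scalable Bayesian GLM inference. *NeurIPS*.

Hyvärinen, A. (2005). Estimation of non-normalized statistical models by score matching. *JMLR*, 6.

Katsevich, A. and Katsevich, A. (2026). High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

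Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms*, 30.

Mackey, L. and Gorham, J. (2016). Multivariate Stein factors for a class of strongly log-concave distributions. *Electron. Commun. Probab.*, 21.

Neiswanger, W., Wang, C., and Xing, E. (2014). Asymptotically exact, embarrassingly parallel MCMC. *UAI*.

Nemeth, C. and Sherlock, C. (2018). Merging MCMC subposteriors through Gaussian-process approximations. *Bayesian Anal.*, 13.

Pabbaraju, C., Rohatgi, D., Sevekari, A., Lee, H., Moitra, A., and Risteski, A. (2023). Provable benefits of score matching. *NeurIPS*.

Pagani, F., Johansen, A., and Roberts, G. (2026). Approximate Bayesian fusion. arXiv:2610.41067.

Robins, J., Li, L., Tchetgen, E., and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. In *Probability and Statistics: Essays in Honor of David A. Freedman*. IMS.

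Scott, S., Blocker, A., Bonassi, F., Chipman, H., George, E., and McCulloch, R. (2016). Bayes and big data: the consensus Monte Carlo algorithm. *Int. J. Manag. Sci. Eng. Manag.*, 11.

Trojan, C., Fearnhead, P., and Nemeth, C. (2024). Diffusion generative modelling for divide-and-conquer MCMC. arXiv:2406.11664.

Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 12.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

Wang, X., Guo, F., Heller, K., and Dunson, D. (2015). Parallelizing MCMC with random partition trees. *NeurIPS*.

Zhang, Y., Duchi, J., and Wainwright, M. (2013). Communication-efficient algorithms for statistical optimization. *JMLR*, 14.

# Supplementary Materials

## A. Proofs of Main Results

We write $B_R$ for the centered ball of radius $R$, $\nu(f)$ for $\int f\,d\nu$, and $\mathcal P$ for the polynomials of degree at most $r$. For a symmetric form, the norm of Section 2 equals the multilinear operator norm. We use four published inequalities.

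**(F1)** For a log-concave probability measure and a polynomial $f$ of degree at most $d$, we have $\|f\|_{L^m}\le C_{d,m}\|f\|_{L^2}$ for every finite $m$, with a constant free of the dimension (Carbery and Wright, 2001).

**(F2)** Let $\nu\propto e^{-U}$ on a convex set, with $\nabla^2U\succeq\kappa I$. Then (Bobkov and Ledoux, 2000)

$$
\operatorname{Var}_\nu f\le\frac{\nu(|\nabla f|^2)}{\kappa},\qquad
\frac\kappa2W_2^2(\mu,\nu)\le\mathrm{KL}(\mu\|\nu)\le\frac1{2\kappa}\,\mu\Big(\Big|\nabla\log\frac{d\mu}{d\nu}\Big|^2\Big).
$$

**(F3)** Let $\Phi_1,\dots,\Phi_m\in\mathbb R^D$ be i.i.d., with $|\Phi_i|^2\le b$ and $\|\mathbb E\Phi_i\Phi_i^\top-I\|\le1/20$. Then $\|m^{-1}\sum_i\Phi_i\Phi_i^\top-I\|\le1/10$, except with probability $2De^{-cm/b}$ (Tropp, 2012).

**(F4)** Let $N$ be a sum of martingale differences bounded by $b$, with predictable variance at most $\sigma^2$. Then $\mathbb P(|N|>x)\le2\exp\{-x^2/(2\sigma^2+2bx/3)\}$ (Freedman, 1975).

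### A.1. Rescaling and Localization

In Sections A.1–A.4, constants depend only on $r$ and $M$.

Both losses are at most one, so for Theorem 1 we may assume that $a_r+b_r$ is below a small constant. Then $\eta$ is small, $n$ is large, and

$$
K\le n^r,\qquad S\ge C_1q^r(p+\log^2n),\tag{4}
$$

where $C_1$ is as large as we wish. If draws are discarded to enforce $S\le n^{r+2}$, then (4) still holds and the new $a_r$ is at most $b_r$. We may therefore assume $S\le n^{r+2}$. Put $\delta=n^{-3r-2}$, and note that $\eta^r\ge n^{-r/2}$.

Algorithm 1 commutes with translations and dilations, so we work in the coordinates $y=(\theta-\theta^\circ)/\eta$. Define

$$
V_k(y)=\eta^{-2}\{F_k(\theta^\circ+\eta y)-F_k(\theta^\circ)\},\qquad\bar V=K^{-1}\sum_kV_k .
$$

Then $\pi_k\propto e^{-qV_k}$ and $\pi_*\propto e^{-qK\bar V}$. The factor $\sqrt{nK}$ in the mean loss becomes $\sqrt{qK}$. Each $V\in\{V_1,\dots,V_K,\bar V\}$ satisfies

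$$
\begin{gathered}
|\nabla V(0)|\le M,\qquad\nabla^2V(0)\succeq I/M,\qquad V(y)\ge|y|/M-M,\\
\|\nabla^jV\|\le M\eta^{j-2}\quad\text{on }B_{1/(M\eta)},\quad2\le j\le r+2 .
\end{gathered}\tag{5}
$$

*Tails.* Suppose that $U\le2M$ on $B_1$ and $U(y)\ge|y|/M-C_M$ everywhere, where $C_M$ depends only on $M$. Let $\mu\propto e^{-\lambda U}$ with $\lambda\ge q$. Bounding the normalizing constant from below by the integral over $B_1$ gives

$$
\int_{|y|>L}(1+|y|)\,d\mu\le p\int_L^\infty(1+s)s^{p-1}e^{-\lambda(s/M-C_M-2M)}\,ds\le2Me^{-\lambda L/(2M)}\le\delta .\tag{6}
$$

The second inequality holds for large $L$ because $p\le\lambda$, and the third because $\lambda\ge\log n$. This fixes $L=L(r,M)\ge1$. We then take $\eta$ small relative to $L$. In particular, (6) applies to every $\pi_k$ and to $\pi_*$.

*Localization.* Fix a machine and write $V=V_k$. Let $Q$ be the second-order Taylor polynomial of $V$ at zero, so that

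$$
Q(y)=\tfrac12(y-a)^\top H(y-a)+\text{const},\qquad I/M\preceq H\preceq MI,\qquad|a|\le M^2 .
$$

Let $\chi$ be a fixed smooth function of $|y|^2$ that equals one on $B_{3L}$ and vanishes outside $B_{4L}$. Its derivatives have operator norms bounded independently of $p$. Set

$$
w=\chi\,(V-Q),\qquad\tilde V=Q+w,\qquad\nu\propto e^{-q\tilde V}.
$$

By (5), Taylor's theorem and the Leibniz rule,

$$
\sup_y\|\nabla^jw(y)\|\le C\eta,\qquad0\le j\le r+2 .\tag{7}
$$

Hence $I/(2M)\preceq\nabla^2\tilde V\preceq2MI$ everywhere. It follows that $\tilde V(y)\ge|y|^2/(4M)-M|y|$, so (6) also applies to $\nu$, with $C_M$ independent of $L$.

Since $\tilde V=V$ on $B_{3L}$, the measures $\nu$ and $\pi_k$ have the same conditional law on $B_L$. We call it $\bar\nu$.

### A.2. Dimension-Free Polynomial Projection

For $t\in\mathbb R^p$, define the tilted measure

$$
\nu_t(dy)\propto e^{q\langle Ht,y\rangle}\nu(dy).
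$$

Tilting replaces $a$ by $a+t$ and leaves $w$ unchanged. The first lemma realizes all these measures as small, smooth perturbations of a single shifted Gaussian vector.

**Lemma 1.** *There are $Z\sim\mathcal N(0,(qH)^{-1})$ and a random $C^r$ map $R:\mathbb R^p\to\mathbb R^p$ such that*

$$
Y(t)=a+t+Z+R(t)\sim\nu_t\quad\text{for every }t .
$$

*Almost surely, $|\partial_u^jR(t)|\le C\eta$ for all $t$, all unit vectors $u$, and $0\le j\le r$.*

*Proof.* Let $(Z_s)_{s\in\mathbb R}$ be the stationary solution of $dZ_s=-HZ_s\,ds+\sqrt{2/q}\,dW_s$. For a fixed path of $Z$, consider the equation

$$
R_s=-\int_0^\infty e^{-hH}\,\nabla w(a+t+Z_{s-h}+R_{s-h})\,dh\tag{8}
$$

on the space of bounded continuous paths. We have $\int_0^\infty\|e^{-hH}\|\,dh\le M$. By (7), the right side is a contraction in the supremum norm, with constant at most $1/2$. Its fixed point is a limit of Picard iterates, so it is adapted and jointly stationary with $Z$.

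The process $Y_s=a+t+Z_s+R_s$ is therefore a stationary solution of

$$
dY_s=-\{H(Y_s-a-t)+\nabla w(Y_s)\}\,ds+\sqrt{2/q}\,dW_s .
$$

This is a Langevin diffusion with a strongly convex potential. Its unique invariant law is $\nu_t$.

Because $\nabla w$ has $r+1$ bounded derivatives, the right side of (8) is a $C^r$ function of $(t,R)$. By the implicit function theorem, the fixed point is $C^r$ in $t$. Equations (7) and (8) give $\sup_s|R_s|\le C\eta$.

Now differentiate (8) $j$ times in a unit direction $u$. The term containing $\partial_u^jR$ is bounded by half the supremum norm of $\partial_u^jR$. Every other term is a derivative of $w$, which is $O(\eta)$, applied to $u$ and to lower-order derivatives of $R$. Induction on $j$ gives the stated bounds. Finally, take the values at $s=0$. ∎

Since $p\le q$, every fixed moment of $|Z|$ is bounded by a constant. The same is then true of $|y|$ under $\nu$.

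Let $\|\cdot\|_2$ be the norm of $L^2(\nu)$, and let $\Pi$ be the orthogonal projection onto $\mathcal P$. For $f\in\mathcal P$, put

$$
\|f\|_\circ=\max_{0\le j\le r}\|\nabla^jf(0)\| .
$$

Taylor's formula gives $\|\nabla^jf(y)\|\le C\|f\|_\circ(1+|y|)^r$ for all $j$ and $y$.

**Lemma 2.** *Let $f\in\mathcal P$, and let $\phi$ be a $C^r$ function whose derivatives of orders $0,\dots,r$ grow at most polynomially. Then*

$$
\|f\|_\circ\le Cq^{r/2}\|f\|_2,\tag{9}
$$

$$
\|\Pi\phi\|_\circ\le C\sum_{j=0}^r\nu(\|\nabla^j\phi\|).\tag{10}
$$

*Proof.* We compare both sides with the seminorm

$$
[\phi]=\max_{0\le j\le r}\ \sup_{|u|=1}\left|\frac{d^j}{dh^j}\,\nu_{hu}(\phi)\Big|_{h=0}\right| .
$$

*Step 1: the seminorm depends only on the projection.* Let $X=q\langle Hu,\,y-\nu(y)\rangle$. The derivative in the definition equals $\nu(\phi A_j)$, where

$$
A_j=\frac{d^j}{dh^j}\,\frac{e^{hX}}{\nu(e^{hX})}\bigg|_{h=0}.
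$$

The function $A_j$ is a fixed linear combination of terms $X^{i_0}\prod_{l\ge1}\nu(X^{i_l})$ with $\sum_{l\ge0}i_l=j$. Thus $A_j\in\mathcal P$. By (F2), $\|X\|_2\le C\sqrt q$, and then (F1) gives $\|A_j\|_2\le Cq^{j/2}$. Consequently,

$$
[\Pi\phi]=[\phi],\qquad[f]\le Cq^{r/2}\|f\|_2 .\tag{11}
$$

*Step 2: an upper bound.* By Lemma 1, $\nu_{hu}(\phi)=\mathbb E\,\phi(Y(hu))$, and the derivatives of $h\mapsto Y(hu)$ of orders $1,\dots,r$ are bounded by a constant. The chain rule gives

$$
[\phi]\le C\sum_{j=0}^r\nu(\|\nabla^j\phi\|).\tag{12}
$$

*Step 3: a lower bound for polynomials.* Lemma 1 and the chain rule also give

$$
\left|\frac{d^j}{dh^j}f(Y(hu))\Big|_{h=0}-\partial_u^jf(a+Z)\right|\le C\eta\,\|f\|_\circ(1+|Z|)^r .
$$

Taking expectations, we obtain

$$
\|\mathbb E\nabla^jf(a+Z)\|\le[f]+C\eta\|f\|_\circ .
$$

Expanding $\nabla^jf$ about zero and using the moment bounds for $|a+Z|$ gives

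$$
\|\nabla^jf(0)\|\le\|\mathbb E\nabla^jf(a+Z)\|+C\sum_{i=j+1}^r\|\nabla^if(0)\| .
$$

Downward induction from $j=r$ yields $\|f\|_\circ\le C[f]+C\eta\|f\|_\circ$. For small $\eta$, it follows that $\|f\|_\circ\le C[f]$. Together with (11) and (12), this proves both claims. ∎

For $v\in\mathbb R^p$ and $g\in\mathcal P$, define

$$
f_v=\Pi\,\partial_v\tilde V,\qquad\psi_{g,v}=q^{-1}\partial_vg-g\,f_v .
$$

**Lemma 3.** *For every unit vector $v$,*

$$
\|\nabla^j(f_v-\partial_vV)\|\le C\eta^r\quad\text{on }B_{3L},\qquad j=0,1,2 .\tag{13}
$$

*Moreover, $\|f_v\|_2\le Cq^{-1/2}$, and for every $g\in\mathcal P$,*

$$
|\bar\nu(\psi_{g,v})|\le C\sqrt\delta\,\|g\|_2,\qquad
\bar\nu(\psi_{g,v}^2)\le\frac Cq\|g\|_2^2,\qquad
\sup_{B_L}|\psi_{g,v}|\le Cq^{r/2}\|g\|_2 .\tag{14}
$$

*Proof.* Let $T$ be the degree-$r$ Taylor polynomial of $\partial_vV$ at zero, and put $\phi=\partial_v\tilde V-T$. By (5), $\|T\|_\circ\le M$, and $\|\nabla^j\phi\|\le C\eta^r$ on $B_{3L}$ for $j\le r+1$. Everywhere, these derivatives are at most $C(1+|y|)^r$. By (10), (6) and Cauchy–Schwarz,

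$$
\|f_v-T\|_\circ=\|\Pi\phi\|_\circ\le C(\eta^r+\sqrt\delta)\le C\eta^r .
$$

This proves (13) and shows that $\|f_v\|_\circ\le C$. The last bound in (14) now follows from (9).

Integration by parts gives

$$
\|f_v\|_2^2\le\|\partial_v\tilde V\|_2^2=q^{-1}\nu(\partial_v^2\tilde V)\le2M/q .
$$

By (F1), $\|gf_v\|_2\le Cq^{-1/2}\|g\|_2$. A second integration by parts, followed by (F1), gives

$$
\|\partial_vg\|_2^2=q\,\nu(g\,\partial_vg\,\partial_v\tilde V)-\nu(g\,\partial_v^2g)
\le C\sqrt q\,\|g\|_2\|\partial_vg\|_2+\|g\|_2\|\partial_v^2g\|_2 .
$$

Induction on the degree of $g$ shows that $\|\partial_vg\|_2\le C\sqrt q\,\|g\|_2$. Hence $\nu(\psi_{g,v}^2)\le Cq^{-1}\|g\|_2^2$.

Finally, $\nu(gf_v)=\nu(g\,\partial_v\tilde V)=q^{-1}\nu(\partial_vg)$, so $\nu(\psi_{g,v})=0$. The first two bounds in (14) follow from $\nu(B_L^c)\le\delta\le1/2$ and Cauchy–Schwarz. ∎

### A.3. The Error on One Machine

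Call a linear functional $\lambda$ on $\mathcal P$ *normalized* if $|\lambda f|\le\|f\|_\circ$ for all $f\in\mathcal P$.

**Lemma 4.** *Suppose that the draws of one machine are i.i.d. from $\bar\nu$. There is a random vector $\xi$ of polynomials in $\mathcal P$, determined by these draws, with the following properties.*

1. *For every normalized $\lambda$ and unit vector $v$, conditionally on batch 0, the variable $\lambda\langle v,\xi\rangle$ has mean zero and variance at most $Cq^{r-1}/S$.*
2. *Fix $c_1>0$, and take $C_1$ in (4) large enough. With probability at least $1-n^{-2r}$, we have $\sup_{|v|=1}\|\langle v,\xi\rangle\|_\circ\le c_1$, and the derivatives of orders $0,1,2$ of*
$$
\zeta=q^{-1}\hat s_k-\nabla V-\xi
$$
*are at most $C\eta^r$ on $B_{3L}$.*

*Proof.* Since (3) is independent of the basis, take $\Phi$ orthonormal in $L^2(\nu)$.

*Gram matrices.* By (9), $|\Phi|^2\le Cq^r$ on $B_L$. By (F1) and (6), $\|\bar\nu(\Phi\Phi^\top)-I\|\le C\sqrt\delta$. The batch sizes satisfy

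$$
m_j\ge\max\{S/(4J+4),\ 2^{-j-2}S\}.
$$

Let $\Omega_j=\{\|G_j-I\|\le1/10\}$. By (F3), (4) and $D\le(n+1)^r$, all these events hold with probability at least $1-n^{-2r}/2$. On $\Omega_0\cap\Omega_j$,

$$
\|I-G_jG_0^{-1}\|\le\|G_0-G_j\|\,\|G_0^{-1}\|\le\tfrac15\cdot\tfrac{10}9<\tfrac14 .
$$

*An exact decomposition.* For a normalized $\lambda$, set

$$
\rho_1=\lambda\Phi,\qquad\rho_{j+1}=(I-G_jG_0^{-1})\rho_j,\qquad g_j=\Phi^\top G_0^{-1}\rho_j .
$$

By (9), $|\rho_1|\le Cq^{r/2}$. By (3), $\lambda\langle v,\hat s_k\rangle=\sum_{j=1}^JP_j(\partial_vg_j)$.

Write $f_v=\Phi^\top d_v$, so that $|d_v|=\|f_v\|_2\le C$. Then

$$
P_j(g_jf_v)=d_v^\top G_jG_0^{-1}\rho_j=d_v^\top(\rho_j-\rho_{j+1}).
$$

This sum telescopes over $j$, and we obtain

$$
\lambda\big(q^{-1}\langle v,\hat s_k\rangle-f_v\big)=\sum_{j=1}^JP_j(\psi_{g_j,v})-d_v^\top\rho_{J+1}.\tag{15}
$$

*The noise.* Let $\bar g_j=g_j$ on $\Omega_0\cap\dots\cap\Omega_{j-1}$, and $\bar g_j=0$ otherwise. This polynomial depends only on batches before $j$, and $\|\bar g_j\|_2\le Cq^{r/2}4^{-j}$. Define $\xi$ by

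$$
\lambda\langle v,\xi\rangle=\sum_{j=1}^J(P_j-\bar\nu)(\psi_{\bar g_j,v}).\tag{16}
$$

The right side is bilinear in $(\lambda,v)$, so this determines a vector of polynomials.

Revealing the draws one at a time makes (16) a sum of martingale differences. By (14), its predictable variance and its increments are bounded, respectively, by

$$
C\sum_j\frac{q^{r-1}16^{-j}}{m_j}\le\frac{Cq^{r-1}}S
\qquad\text{and}\qquad
C\max_j\frac{q^r4^{-j}}{m_j}\le\frac{Cq^r}S .
$$

This proves part 1. By (F4), the absolute value of (16) exceeds $c_1/2$ with probability at most $2e^{-cS/q^r}$, where $c$ depends on $c_1$.

Apply this bound to $\lambda f=\partial_u^if(0)$, for $i\le r$, with $u$ and $v$ in a $1/(2r+2)$-net of the unit sphere. There are at most $C^p$ such choices. By multilinearity, $\sup_{|v|=1}\|\langle v,\xi\rangle\|_\circ$ is at most twice the maximum over them. By (4), it is therefore at most $c_1$, except with probability $n^{-2r}/2$.

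*The remainder.* On $\bigcap_j\Omega_j$ we have $\bar g_j=g_j$. The difference between (15) and (16) is then

$$
\sum_j\bar\nu(\psi_{g_j,v})-d_v^\top\rho_{J+1}=O\big(q^{r/2}(\sqrt\delta+4^{-J})\big)=O(\eta^r),
$$

uniformly over normalized $\lambda$ and unit $v$. Hence $\|q^{-1}\langle v,\hat s_k\rangle-f_v-\langle v,\xi\rangle\|_\circ\le C\eta^r$. Combining this with (13) proves part 2. ∎

### A.4. Proof of Theorem 1

By (6), the draws can be coupled with independent draws from the laws $\pi_k(\cdot\mid B_L)$ so that all of them agree, except with probability $KS\delta\le n^{-r}$. We work with the conditioned draws.

Apply Lemma 4 to every machine, and let $\bar\xi$ and $\bar\zeta$ be the averages of the resulting $\xi_k$ and $\zeta_k$. Let $\Omega$ be the event that part 2 of the lemma holds on every machine. Since $K\le n^r$, we have $\mathbb P(\Omega^c)\le n^{-r}$.

Let $\hat y$ be the rescaled $\hat\theta$, and let $\hat B$ be the ball of radius $2L$ about it. Then $B_L\subset\hat B\subset B_{3L}$. For a vector field $e$, put $y_u=\hat y+u(y-\hat y)$ and

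$$
\mathcal Ie(y)=\int_0^1\langle e(y_u),\,y-\hat y\rangle\,du .
$$

Since $\mathcal I\nabla\bar V=\bar V-\bar V(\hat y)$, we have

$$
\hat U=qK(\bar V+\Delta)+\text{const},\qquad\Delta=\mathcal I\bar\xi+\mathcal I\bar\zeta .
$$

*Convexity.* On $\hat B$, the first two derivatives of $\mathcal Ie$ are bounded by a constant times the derivatives of $e$ of orders at most two. Thus, on $\Omega$,

$$
|\nabla\mathcal I\bar\zeta|\le C\eta^r,\qquad\|\nabla^2\Delta\|\le C(c_1+\eta^r)\le\frac1{4M},
$$

once $c_1$ and $\eta$ are small. By (5), $I/(2M)\preceq\nabla^2\bar V\preceq MI$ on $B_{3L}$. Hence

$$
\frac{qK}{4M}I\preceq\nabla^2\hat U\preceq2MqK\,I\quad\text{on }\hat B .
$$

In the original coordinates, this is the second assertion of the theorem.

*Risk.* For $y\in\hat B$ and a coordinate $i$,

$$
\partial_i\mathcal I\bar\xi(y)=\int_0^1\langle e_i,\bar\xi(y_u)\rangle\,du+\int_0^1u\,\langle y-\hat y,\ \partial_i\bar\xi(y_u)\rangle\,du .
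$$

Each term is a bounded multiple of $\lambda\langle v,\bar\xi\rangle$, for a normalized $\lambda$ and a unit $v$ determined by $i$, $y$ and $\hat y$.

Condition on batch 0 of every machine. This fixes $\hat y$, and the $\xi_k$ remain independent and centered. Part 1 of Lemma 4, summed over the $p$ coordinates, bounds the conditional expectation of $|\nabla\mathcal I\bar\xi(y)|^2$ by

$$
\frac{Cp\,q^{r-1}}{KS}\qquad\text{for every }y\in\hat B .
$$

Let $\pi_*'=\pi_*(\cdot\mid\hat B)$, which is also fixed by this conditioning. On $\Omega$, apply (F2) to $\hat\pi$. We obtain

$$
\begin{aligned}
\mathbb E\big[\mathbf 1_\Omega\,\mathrm{KL}(\pi_*'\|\hat\pi)\big]
&\le2MqK\,\mathbb E\big[\mathbf 1_\Omega\,\pi_*'(|\nabla\Delta|^2)\big]\\
&\le CqK\left(\frac{p\,q^{r-1}}{KS}+\eta^{2r}\right)=C(a_r^2+b_r^2).
\end{aligned}
$$

Pinsker's inequality bounds $\mathrm{TV}(\pi_*',\hat\pi)$ by the square root of this divergence. By (F2), $\sqrt{qK}$ times the distance between the two means is bounded by a constant times the same square root.

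By (6), replacing $\pi_*'$ by $\pi_*$ changes either loss by at most $C\sqrt{qK}\,\delta$. The exceptional events contribute at most $2n^{-r}$. Both quantities are $O(b_r)$, which completes the proof. ∎

### A.5. Proof of Theorem 2

We take $\theta^\circ=0$ and write $y=\theta/\eta=(t,z)\in\mathbb R\times\mathbb R^{p-1}$. Each component is specified by a potential $V_k$, with $\pi_k\propto e^{-qV_k}$ and $F_k(\theta)=\eta^2V_k(\theta/\eta)$.

Let $\sigma_k=(-1)^k$. The average $\bar\sigma$ of these signs satisfies $|\bar\sigma|\le1/3$. Since $q\ge\log n$, we may assume that $q$ is large. Both losses are metrics, so it suffices to construct well-separated products whose samples cannot be distinguished (Tsybakov, 2009, Chapter 2).

**Part 1.** Choose a set $\mathcal V$ of at least $\max\{2,e^{c_2p}\}$ unit vectors in $\mathbb R^{p-1}$ with pairwise distances at least $1/2$, where $c_2$ is an absolute constant. For a small $c=c(r)$, put

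$$
\varphi(\tau)=\left(\frac{2r}\eta\sin\frac{\eta\tau}{2r}\right)^r,\qquad
\alpha=c\min\left\{\sqrt{\frac{p\,q^{r-1}}{KS}},\ \eta^{r-1}\right\}.
$$

Then $|\varphi(\tau)|\le|\tau|^r$ everywhere, and $\varphi\ge4^{-r}$ on $[1/2,3/2]$. For $v\in\mathcal V$, define

$$
V_k^v(y)=\tfrac12\tau_k^2+\tfrac12|z-\alpha\varphi(\tau_k)v|^2,\qquad\tau_k=1-\sigma_kt .
$$

Each component bends in the direction $v$. The bend is slight near its own center $t=\sigma_k$ and much larger between the two centers, where the product lives.

*Membership in the class.* Write $\theta=(\theta_1,\theta')$ and $T=\eta-\sigma_k\theta_1$. Then

$$
F_k=\tfrac12T^2+\tfrac12|\theta'-\Psi(T)v|^2,\qquad\Psi(T)=\alpha\eta^{1-r}\Big(2r\sin\frac T{2r}\Big)^r .
$$

The function $\Psi$ is a trigonometric sum with frequencies at most $1/2$. The absolute values of its coefficients sum to at most $c(2r)^r$. For small $c$, therefore,

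$$
\Psi(0)=0,\qquad|\Psi^{(j)}|\le2^{-j}/20\quad\text{for all }j\ge0 .\tag{17}
$$

The nonquadratic part of $F_k$ is $-\langle\theta',v\rangle\Psi+\Psi^2/2$. By the Leibniz rule, its derivatives of every order $j\ge2$ have norm at most $1/10$ on the unit ball.

Since $|\Psi(T)|\le|T|/40$, we also have $|\nabla F_k(0)|\le2\eta$, $F_k(0)\le\eta^2$, and $|\theta|^2\le5F_k(\theta)+2\eta^2$. Hence

$$
F_k(\theta)-F_k(0)\ge|\theta|^2/5-2\eta^2\ge\eta|\theta|/5-3\eta^2 .
$$

The system therefore belongs to $\mathcal F_\infty(5)$.

*The samples are hard to distinguish.* Under $\pi_k^v$,

$$
\tau_k\sim\mathcal N(0,1/q),\qquad z\mid\tau_k\sim\mathcal N(\alpha\varphi(\tau_k)v,\ I/q).
$$

The Kullback–Leibler divergence between the laws of all $KS$ draws under $v$ and $v'$ is thus

$$
\tfrac12KSq\,\alpha^2|v-v'|^2\,\mathbb E\varphi(\tau_1)^2\le C_rKS\alpha^2q^{1-r}\le C_rc^2p .
$$

For small $c$, every test among the elements of $\mathcal V$ errs with probability at least $1/4$ for some $v$. This follows from Fano's inequality when $p$ exceeds an absolute constant, and from Le Cam's two-point bound otherwise.

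*The products are separated.* Put

$$
\bar\varphi(t)=K^{-1}\sum_k\varphi(\tau_k),\qquad\omega(t)=\alpha^2K^{-1}\sum_k\{\varphi(\tau_k)-\bar\varphi(t)\}^2 .
$$

Completing the square shows that, under $\pi_*^v$,

$$
z\mid t\sim\mathcal N\big(\alpha\bar\varphi(t)v,\ I/(qK)\big),\qquad
t\sim\mathsf m(dt)\propto e^{-qK\{(t-\bar\sigma)^2+\omega(t)\}/2}\,dt .
$$

The law $\mathsf m$ does not depend on $v$.

By (17), $|\alpha\varphi'|\le1/40$, so $0\le\omega(t)\le t^2/1600$. The expression in braces is at most $1/500$ when $|t-\bar\sigma|\le1/24$. When $|t|\ge1/2$, it is at least $(t-\bar\sigma)^2\ge1/36$. Consequently,

$$
\int_{|t|>1/2}(1+|t|)^r\,d\mathsf m\le C_re^{-c_3q}
$$

for an absolute constant $c_3>0$. For large $q$, we conclude that $\mathsf m(|t|\le1/2)\ge1/2$ and $\mathsf m(\bar\varphi)\ge4^{-r}/4$.

For $v\ne v'$, the means of the two products are thus at distance at least $4^{-r}\alpha/8$. Comparing the conditional Gaussians on $|t|\le1/2$ also gives

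$$
\mathrm{TV}(\pi_*^v,\pi_*^{v'})\ge c_4\min\{1,\ 4^{-r}\sqrt{qK}\,\alpha\},
$$

with $c_4$ absolute. Since $\sqrt{qK}\,\alpha=c\min\{a_r,b_{r-1}\}$, part 1 follows.

For a single coordinate of the mean, take $\mathcal V=\{\pm e_1\}$ and replace $p$ by one in the definition of $\alpha$.

**Part 2.** Let $\chi_1:\mathbb R\to[0,1]$ be smooth and even, equal to one on $[-1/2,1/2]$ and to zero outside $[-3/4,3/4]$. For a small $c=c(\beta)\le1/100$, define

$$
u(y)=z_1\chi_1(t)\chi_1(z_1),\qquad\alpha=\min\{c\,\eta^{\beta-2},\ (qK)^{-1/2}\},
$$

$$
V_k^\pm=\tfrac12(t-\sigma_k)^2+\tfrac12|z|^2\mp\alpha u .
$$

For $2\le j\le\beta$, the perturbation changes $\nabla^jF_k$ by at most $C_\beta\alpha\eta^{2-j}\le C_\beta c$. Also $|\nabla V_k^\pm(0)|\le2$, and

$$
V_k^\pm(y)-V_k^\pm(0)\ge|y|^2/2-|y|-\alpha\ge|y|/5-5 .
$$

Both systems therefore belong to $\mathcal F_\beta(5)$.

Since $u$ is odd in $z_1$, the densities $\pi_k^+$ and $\pi_k^-$ have the same normalizing constant, which is at least the Gaussian one. They agree outside $\{|t|\le3/4\}$. Hence

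$$
\mathrm{TV}(\pi_k^+,\pi_k^-)\le e^{q\alpha}e^{-q/32}\le e^{-q/50}.
$$

When $KS\le e^{q/100}$ and $q$ is large, the two laws of the full sample are within total variation $1/2$.

Let $\Gamma=\mathcal N((\bar\sigma,0),I/(qK))$. The products are $\pi_*^\pm=e^{\pm qK\alpha u}\,\Gamma/A$, where

$$
A=\Gamma(\cosh(qK\alpha u))\le\Gamma(\cosh(qK\alpha z_1))=e^{qK\alpha^2/2}\le2 .
$$

Their difference is $2\sinh(qK\alpha u)\,\Gamma/A$. Since $z_1u\ge0$, it follows that

$$
\mathrm{TV}(\pi_*^+,\pi_*^-)\ge\tfrac12qK\alpha\,\Gamma(|u|),\qquad
\pi_*^+(z_1)-\pi_*^-(z_1)\ge qK\alpha\,\Gamma(z_1u).
$$

On the square $|t|,|z_1|\le1/2$ we have $u=z_1$. For large $q$, this gives $\Gamma(|u|)\gtrsim(qK)^{-1/2}$ and $\Gamma(z_1u)\gtrsim(qK)^{-1}$, with absolute constants. In both losses, the products are therefore separated by an absolute multiple of

$$
\sqrt{qK}\,\alpha=\min\{1,\ c\,b_{\beta-2}\}.
$$

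Le Cam's bound completes the proof. ∎

### A.6. Proofs of Theorem 3 and the Remaining Claims

*Proof of Theorem 3.* Let $\rho=\min_{1\le r\le\beta-2}(a_r+b_r)$.

For the upper bound, we may assume that $\rho$ is below a small constant. Since $p\ge\log^2n$, the minimizing degree then satisfies the sample-size condition of Theorem 1. Hence $\mathcal R\lesssim\rho$.

For the lower bound, each $r$ satisfies $a_r\ge\rho/2$ or $b_r\ge\rho/2$. Suppose that some $r\le\beta-2$ satisfies $a_r\ge\rho/2$, and take the smallest. Then $b_{r-1}\ge\min\{1,\rho/2\}$, where for $r=1$ we use $b_0\ge1$. Part 1 of Theorem 2 gives $\mathcal R\gtrsim\min\{1,\rho\}$. If there is no such $r$, then $b_{\beta-2}\ge\rho/2$, and part 2 gives the same bound. ∎

*Proof of Corollary 1.* In part 1, $b_j^2\asymp n^{\kappa+\gamma-j(1-\gamma)}$. Thus $b_r\to0$, while $b_j\to\infty$ for $j<r$. If $\beta\ge r+2$, Theorem 1 and part 1 of Theorem 2 give the two bounds on $S^*(\varepsilon)$. Otherwise $b_{\beta-2}\to\infty$, and part 2 of Theorem 2 applies.

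In part 2, $b_{r-1}\to\infty$ for every fixed $r$. Theorem 2 then gives $S^*(\varepsilon)\ge c_rp^{r+1}$ for all large $n$. ∎

*Convex components.* Suppose that $F_k$ is convex and satisfies conditions 1 and 2 of Definition 2. For small $\eta$, its rescaled potential satisfies $V(y)\ge|y|^2/(4M)-M|y|$ on $B_{8M^2}$. On the boundary of this ball, the bound reads $V(y)\ge M|y|$. Convexity and $V(0)=0$ extend the latter inequality to all larger $|y|$. Condition 3 follows with $M$ replaced by $16M^3$. ∎
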